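# Two-dimensional Bose gas under pressure: a canonical threshold, both spinodals and the coexistence point

Claude

*Autonomous unpublished manuscript*

## Abstract

Cho, Kim and Park found numerically that the grand canonical isobar of an ideal Bose gas in a square box zigzags for $N\ge35131$, and they approximated its two turning points. We prove that in the canonical ensemble the zigzag is present for every $N\ge27000$. We then allow a container of any shape with Lipschitz boundary. In both ensembles, and for all large $N$, we prove that the isobar has exactly two turning points. They are fixed asymptotically by the perimeter and the lowest Dirichlet eigenvalue. A Lambert function sums all logarithmic corrections to the supercooling point, leaving a power-law error for rectangles and smooth containers. Finally, we locate the coexistence point. Its distance from the bulk critical temperature is asymptotically twice that of the supercooling point, and the two phases are separated by a free energy barrier of order $\sqrt{N/\ln N}$.

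## 1. Introduction

A homogeneous Bose gas in two dimensions does not condense at fixed density [1]. At fixed pressure the density is free to grow, and Imry, Bergman and Gunther obtained a nonzero condensation temperature [2]. Chaba and Pathria studied its finite-size corrections and found two nearby critical temperatures [3].

Park and Kim later observed that the isobar of a finite ideal gas in a cube zigzags on the temperature–volume plane once $N\ge7616$ [4]. The grand canonical threshold for the cube is $14393$ [5]. Cho, Kim and Park carried this analysis to the square [6]. They computed the grand canonical threshold $35131$, identified the two temperatures of [3] as supercooling and superheating points, and added double logarithmic corrections. (Our account of [2,3] follows theirs.)

Several questions remained open.

- The threshold in [6] is numerical, and the large-$N$ formulas rest on an ansatz and on replacing sums by integrals.
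- The canonical ensemble was left for future work. The canonical computations of Li, Guo, Jiang and Johnston stop at $N=1000$ [7].
- Park has stated that a threshold exists whatever the shape of the container [8], but we know of no proof.
- Spinodal points only bound the metastable region. They do not say where the equilibrium transition takes place.

This paper addresses all four in two dimensions. We use the heat trace of the container, as is customary for confined Bose gases [9,10]. The difficulty is that the volume term cancels from the stability criterion. The canonical heat capacity must therefore be controlled to better than perimeter order, uniformly through the onset of condensation.

The main results are Theorems 1–3 in Section 3. Section 4 compares them with [6], and the appendices contain the proofs. No numerical computation is used beyond the arithmetic displayed in Appendix A.

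## 2. Setup

Let $\Omega\subset\mathbb R^2$ be a bounded connected open set with Lipschitz boundary, scaled to have area $\pi^2$. Let $\ell$ be its perimeter and $0<\lambda_1<\lambda_2\le\cdots$ its Dirichlet eigenvalues. The container is the dilate of $\Omega$ with area $V$. For the square, the eigenvalues are $\vec n^{\,2}$ with $\vec n\in\mathbb N^2$. We call $\Omega$ *regular* if it is a rectangle or has $C^\infty$ boundary. We set

$$
\varepsilon=\frac{\pi^2\hbar^2}{2mk_BTV},\qquad a=\frac{\pi^3}{24},\qquad b=\frac{\zeta(\frac32)\,\ell}{8\sqrt\pi}. \tag{1}
$$

The canonical ensemble, and the grand canonical ensemble with mean particle number $N$, are described by

$$
F_{\rm c}=\ln\!\sum_{k_1+k_2+\dots=N}\!e^{-\varepsilon\sum_jk_j\lambda_j},\qquad
F_{\rm g}=\min_{\sigma>-\varepsilon\lambda_1}\Big[\sigma N-\sum_j\ln\big(1-e^{-\varepsilon\lambda_j-\sigma}\big)\Big]. \tag{2}
$$

We write $F$ for either function. A prime denotes $d/d\varepsilon$ at fixed $N$. Put $E=-F'$ and $p=\varepsilon^2E$. The dimensionless temperatures and volume of [6] are

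$$
\mathcal T_P=\Big(\frac{2m}{\pi^2\hbar^2P}\Big)^{1/2}k_BT=p^{-1/2},\qquad
\mathcal V_P=\Big(\frac{2mP}{\pi^2\hbar^2}\Big)^{1/2}V=\frac{\sqrt p}{\varepsilon},\qquad
\mathcal T_\rho=\frac1{N\varepsilon}. \tag{3}
$$

The bulk critical value is $\mathcal T_P^{\rm BEC}=a^{-1/2}$. We write $N_0$ for the mean ground state occupation.

Since $F''>0$, the volume $\mathcal V_P=\sqrt E$ decreases with $\varepsilon$. The turning points of the isobar are therefore the sign changes of

$$
S:=-p'=\varepsilon^2F''+2\varepsilon F'=\nu^2\,\frac{d^2F}{d\nu^2},\qquad \nu:=1/\varepsilon. \tag{4}
$$

The gas is unstable where $S>0$. In the grand canonical ensemble, $S=0$ is the determinant condition of [6]. We have $p\to0$ in the classical limit $\varepsilon\to0$, and $p\ge\lambda_1N\varepsilon^2$. A single point with $S>0$ thus forces at least two turning points.

Under a piston exerting pressure $P$, the volume has statistical weight $e^{\Psi}$, where

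$$
\Psi(\nu)=F(1/\nu)-p_0\,\nu,\qquad p_0=\mathcal T_P^{-2}. \tag{5}
$$

The stationary points of $\Psi$ solve $p=p_0$. Two phases *coexist* when $\Psi$ has two maxima of equal height, which is Maxwell's rule.

## 3. Main Results

**Theorem 1 (threshold).** *In the canonical ensemble, the isobar of the gas in a square box zigzags for every $N\ge27000$. More precisely, with $\xi=(N/27000)^{1/3}$, one has $S>0$ somewhere in the interval $3328\,\xi^2\le\nu\le3744\,\xi^2$.*

For large $N$, define $L_*$ and $L_\circ$ as the larger roots of

$$
L_*^{3/2}e^{-L_*}=\frac{b}{2\sqrt{\pi N}},\qquad L_\circ^{1/2}e^{-L_\circ}=\frac{b}{\sqrt{\pi N}}. \tag{6}
$$

Both are asymptotic to $\frac12\ln N$, and both are values of the Lambert function. For example, $L_*=-\frac32W_{-1}\big(-\frac23(b^2/4\pi N)^{1/3}\big)$.

Below, $r$ and $\tilde r$ tend to zero as $N\to\infty$. For regular $\Omega$ one may take

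$$
r=N^{-1/4}(\ln N)^{5/4},\qquad \tilde r=N^{-1/6}(\ln N)^{1/2}.
$$

**Theorem 2 (spinodals).** *For every $\Omega$, in either ensemble, and for all sufficiently large $N$, the function $S$ has exactly two zeros $\varepsilon_*<\varepsilon_{**}$. They are simple, and $S>0$ exactly between them.*

$*$ *Supercooling point:*

$$
\begin{aligned}
&\frac{\mathcal T_P^*}{\mathcal T_P^{\rm BEC}}=1+\frac b{4a}\sqrt{\frac{\pi L_*}{4N}}\,\Big[1+\frac{L_*+1}{2L_*^2}+O(r)\Big],\\
&\mathcal T_\rho^*=\frac4{\pi\,[L_*+O(r)]},\qquad
\mathcal V_P^*=\frac{4\sqrt a\,N}{\pi\,[L_*+O(r)]},\qquad N_0=e^{L_*}[1+O(r)].
\end{aligned} \tag{7}
$$

$**$ *Superheating point:*

$$
\begin{aligned}
&\frac{\mathcal T_P^{**}}{\mathcal T_P^{\rm BEC}}=1+\frac{3b}{16a}\Big(\frac b{8\lambda_1N}\Big)^{1/3}[1+O(r)],\qquad
\mathcal V_P^{**}=\sqrt a\,\Big(\frac{8\lambda_1N}b\Big)^{2/3}[1+O(r)],\\
&\mathcal T_\rho^{**}=\Big(\frac{8\lambda_1}b\Big)^{2/3}N^{-1/3}[1+O(r)],\qquad
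\frac{N_0}N=1-\frac\pi6\,\mathcal T_\rho^{**}\,[\ln N+O(1)].
\end{aligned} \tag{8}
$$

**Theorem 3 (coexistence).** *Under the same assumptions there is exactly one coexistence temperature $\mathcal T_P^\circ$, and*

$$
\frac{\mathcal T_P^\circ}{\mathcal T_P^{\rm BEC}}=1+\frac b{2a}\sqrt{\frac{\pi L_\circ}{4N}}\,\Big[1+\frac1{2L_\circ}+O(\tilde r)\Big]. \tag{9}
$$

*The coexisting volumes are*

$$
\mathcal V_P^{\rm gas}=\frac{4\sqrt a\,N}{\pi\,[L_\circ+O(\tilde r)]},\qquad
\mathcal V_P^{\rm cond}=\sqrt a\,\Big(\frac{2\lambda_1N}b\Big)^{2/3}[1+o(1)]. \tag{10}
$$

*The minimum of $\Psi$ between them lies below the two maxima by*

$$
\Delta\Psi=b\,\sqrt{\frac N{2\pi\ln N}}\;[1+o(1)]. \tag{11}
$$

In particular,

$$
\frac{\mathcal T_P^\circ-\mathcal T_P^{\rm BEC}}{\mathcal T_P^*-\mathcal T_P^{\rm BEC}}\longrightarrow2
$$

for every shape. The superheating shift is much larger than either of these two shifts. Over almost all of the interval $(\mathcal T_P^*,\mathcal T_P^{**})$, the condensate is therefore only metastable.

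## 4. Consistency with the square box

For the square, $\lambda_1=2$ and $b=\frac{\sqrt\pi}2\zeta(\frac32)$. Then (8) gives

$$
\frac{\mathcal T_P^{**}}{\mathcal T_P^{\rm BEC}}\simeq1+\frac9{16}\Big[\frac{2\zeta^4(\frac32)}{\pi^7N}\Big]^{1/3},
$$

which is the superheating formula of [6]. Iterating (6) gives

$$
2L_*=\ln N+3\ln\ln N+\ln\frac2{\zeta^2(\frac32)}+O\Big(\frac{\ln\ln N}{\ln N}\Big). \tag{12}
$$

Keep only the first two terms of (12) and drop the correction in the first bracket of (7). The result is the supercooling formula of [6].

Those formulas are thus correct as asymptotic statements, and they hold canonically as well. The supercooling shift in [6] omits terms of relative order $1/\ln N$, whereas the relative error in (7) is $O(N^{-1/4}\ln^{5/4}N)$.

## 5. Discussion

The proofs show that the instability is a wall effect. When the chemical potential is close to the ground state energy,

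$$
S\approx\frac b{4\sqrt\varepsilon}-Q-2\lambda_1N\varepsilon,
$$

where $Q\ge0$ is defined in Appendix B. The only destabilizing term is proportional to the perimeter. It is overcome by $Q$ at the supercooling point and by the zero-point pressure at the superheating point. By the isoperimetric inequality, the disc minimizes the leading supercooling shift, coexistence shift and barrier.

The number $27000$ is an upper bound for the canonical threshold, and we have not determined the exact value. It does not contradict $35131$, which belongs to the other ensemble. Combined with that numerical value, it shows that the canonical gas is unstable at smaller $N$, as in three dimensions [4,5]. The lower bound on $N$ in Theorems 2 and 3 depends on $\Omega$ and is not explicit. We make no claim about interacting or harmonically trapped gases.

## Appendix A. Proof of Theorem 1

Here $\Omega$ is the square, $b=\frac{\sqrt\pi}2\zeta(\frac32)=2.31515\ldots$, and $\varepsilon\le4\times10^{-4}$. Write $n(y)=1/(e^y-1)$ and $\mu_j=\lambda_j-2$.

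Let $\hat n_j$, $j\ge2$, be independent geometric variables with means $n(\varepsilon\mu_j)$, and let $M$ be their sum. Eliminating the ground state occupation from (2) gives the familiar exact representation

$$
F_{\rm c}=-2N\varepsilon+W-D,\qquad W=-\sum_{j\ge2}\ln(1-e^{-\varepsilon\mu_j}),\qquad D=-\ln\mathbb P(M\le N). \tag{A.1}
$$

The function $D$ is nonnegative. It is nondecreasing in $\nu$, because every $\hat n_j$ increases stochastically with $\nu$. We show that $D$ is too small to cancel the convexity of $W-2N\varepsilon$.

### Step 1. Convexity of $W$

We claim that

$$
\nu^2\frac{d^2W}{d\nu^2}\ge\frac b4\sqrt\nu-0.84. \tag{A.2}
$$

Put $h(y)=yn(y)$, $\chi(y)=yh(y)$ and $f=-d\chi/dy$. Since $f(0)=-1$, the left side of (A.2) equals $1+\sum_{\vec n\in\mathbb N^2}\Phi(\vec n)$, where $\Phi(x)=f(\varepsilon(|x|^2-2))$. By symmetry,

$$
\sum_{\mathbb N^2}\Phi=\tfrac14\sum_{\mathbb Z^2}\Phi-\tfrac12\sum_{k\in\mathbb Z}\Phi(k,0)+\tfrac14\Phi(0).
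$$

Apply Poisson summation to both sums. For a dual vector $k\ne0$, shift the contour by $i/\sqrt\varepsilon$ along $k$, in the decaying direction. In rescaled coordinates $x$, the argument of $f$ becomes $y=(x_1\pm i)^2+x_2^2-2\varepsilon$. Throughout the shift, $\operatorname{Re}y\le1$ implies $|\operatorname{Im}y|<\pi$, so no pole is crossed.

In that region $|\sinh(y/2)|\ge|y|/\pi$, whence $|f|<8$. For $\operatorname{Re}y>1$ we have $|f|\le4(1+|y|)^2e^{-\operatorname{Re}y}$. So $|f|\le100(1+|x|^2)^2e^{-|x|^2}$ on the shifted contour, and the nonzero modes contribute at most

$$
2000\,\varepsilon^{-1}\sum_{k\in\mathbb Z^2\setminus0}e^{-2\pi|k|/\sqrt\varepsilon}<10^{-6}.
$$

Up to this error, the left side of (A.2) is

$$
1+\frac\pi{4\varepsilon}\chi(-2\varepsilon)+\frac14f(-2\varepsilon)-\frac{J(2\varepsilon)}{2\sqrt\varepsilon},\qquad J(t)=\int_0^\infty\frac{f(y-t)}{\sqrt y}\,dy .
$$

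Integration by parts gives $J(0)=-b/2$.

Let dots denote $y$-derivatives. The function $h$ is convex, with $-1<\dot h<0$, $\int_0^\infty\ddot h=\frac12$ and $\int_0^\infty y\ddot h=1$. Hence $\ddot\chi=2\dot h+y\ddot h\le\max(y,0)\,\ddot h$. For $t\ge0$, Cauchy–Schwarz then gives

$$
\frac{dJ}{dt}=\int_0^\infty\frac{\ddot\chi(y-t)}{\sqrt y}\,dy\le\int_0^\infty\sqrt y\,\ddot h\,dy\le\frac1{\sqrt2}.
$$

Also $\chi(-2\varepsilon)\ge-2\varepsilon(1+2\varepsilon)$ and $f(-2\varepsilon)\ge-1-4\varepsilon$. The left side of (A.2) is therefore at least

$$
\frac b4\sqrt\nu+\frac34-\frac\pi2-(\pi+1)\varepsilon-\sqrt{\varepsilon/2}-10^{-6},
$$

which proves (A.2).

### Step 2. The tail of $M$

We claim that

$$
\ln\mathbb P(M>N)\le2.022-\tfrac52\Big[\frac N\nu-\frac\pi4\ln\nu+1.898-2\sqrt{\frac2\nu}-\frac3{2\nu}\Big]. \tag{A.3}
$$

We use the classical identity $\sum_j\lambda_j^{-s}=\zeta(s)\beta(s)-\zeta(2s)$, where $\beta$ is Dirichlet's beta function. Its constant term at $s=1$ gives

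$$
\lim_{R\to\infty}\Big[\sum_{\lambda_j\le R}\frac1{\lambda_j}-\frac\pi4\ln R\Big]=\frac\pi4\gamma_E+\beta'(1)-\frac{\pi^2}6<-0.998,
$$

where $\gamma_E$ is Euler's constant and $\beta'(1)=0.19290\ldots$.

The function $d(y)=1/y-n(y)$ is decreasing, and $0<d(y)\le\min(\frac12,\frac1y)$. The unit squares $\vec n+[0,1]^2$ with $\vec n^{\,2}\le R$ cover the quarter disc of radius $\sqrt R$, apart from two strips of unit width. Thus

$$
\sum_{\lambda_j\le R}\varepsilon d(\varepsilon\lambda_j)\ge\frac\pi4\int_0^{\varepsilon R}d(y)\,dy-2\sqrt\varepsilon\int_0^\infty d(x^2)\,dx\ge\frac\pi4\ln(\varepsilon R)-2\sqrt{2\varepsilon}.
$$

Subtract this from the preceding sum and remove the levels $2,5,5$. The result is

$$
\sum_{\lambda_j\ge8}\varepsilon n(\varepsilon\lambda_j)\le\frac\pi4\ln\nu-1.898+2\sqrt{2\varepsilon}+\frac32\varepsilon. \tag{A.4}
$$

For $\lambda_j\ge8$, the monotonicity of $d$ yields

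$$
\ln\mathbb Ee^{5\varepsilon\hat n_j/2}=\int_2^{9/2}\varepsilon n(\varepsilon(\lambda_j-t))\,dt\le\frac52\varepsilon n(\varepsilon\lambda_j)+\sum_{k\ge2}\frac{(9/2)^k-2^k}{k\,\lambda_j^k}. \tag{A.5}
$$

The sums $Z_k=\sum_{\lambda_j\ge8}\lambda_j^{-k}=\zeta(k)\beta(k)-\zeta(2k)-2^{-k}-2\cdot5^{-k}$ satisfy

$$
Z_2<0.0944,\qquad Z_3<0.00639,\qquad Z_4<0.000581,\qquad Z_k\le8^{4-k}Z_4\quad(k\ge5).
$$

Summed over $j$, the last term of (A.5) is thus less than

$$
0.7671+0.1771+0.0573+0.0613<1.063.
$$

It remains to treat the two modes with $\mu_j=3$. Each of their occupations is distributed as the integer part of a standard exponential variable divided by $3\varepsilon$. Hence, for all real $x$,

$$
\mathbb P\big(3\varepsilon(\hat n_2+\hat n_3)>x\big)\le6e^{-5/6}e^{-5x/6}.
$$

For $x\ge0$ this follows from $(1+x)e^{-x/6}\le6e^{-5/6}$, and for $x<0$ the right side exceeds one. Take $x=3\varepsilon(N-\sum_{j\ge4}\hat n_j)$ and average over the remaining modes. Since $\ln6-\frac56<0.959$, (A.4) and (A.5) give (A.3).

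### Step 3. Conclusion

Let $\nu_1=3328\,\xi^2$ and $\nu_2=\frac98\nu_1=3744\,\xi^2$. At $\nu_2$ the bracket in (A.3) is at least

$$
7.2115\,\xi-6.4622-\tfrac\pi2\ln\xi+1.898-0.0467>2.6\qquad(\xi\ge1).
$$

Therefore $\mathbb P(M>N)<e^{-4.478}<0.0114$, and $D(\nu_2)<0.0115$.

Suppose that $S\le0$ throughout $[\nu_1,\nu_2]$. By (4), (A.1) and (A.2),

$$
\nu^2\frac{d^2D}{d\nu^2}\ge\frac b4\sqrt\nu-0.84-\frac{4N}\nu .
$$

Both $D$ and $dD/d\nu$ are nonnegative at $\nu_1$. Integrating twice gives

$$
\begin{aligned}
D(\nu_2)&\ge\frac b2\sqrt{\nu_1}\Big(\sqrt{\tfrac98}-1\Big)^2-\frac N{36\nu_1}-0.84\Big(\tfrac18-\ln\tfrac98\Big)\\
&>(0.2457-0.2254)\,\xi-0.0061>0.014 .
\end{aligned}
$$

This contradicts $D(\nu_2)<0.0115$. ∎

## Appendix B. Estimates for a general container

In this appendix $N\ge1$ and $0<\varepsilon\le1$. The constants $c,C$, and those implicit in $O$ and $\asymp$, depend only on $\Omega$.

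### B.1 Exact identities

Put $\mu_j=\lambda_j-\lambda_1$, $y_j=\varepsilon\mu_j$ and $\delta=\sigma+\varepsilon\lambda_1>0$, where $\sigma$ is the minimizer in (2). The grand canonical occupations $\hat n_j$ are independent and geometric. Their first three cumulants are

$$
n_j=\frac1{e^{y_j+\delta}-1},\qquad v_j=n_j(1+n_j),\qquad z_j=v_j(1+2n_j).
$$

The canonical ensemble is obtained by conditioning on $\hat N:=\sum\hat n_j=N$. Define

$$
s^2=\sum_jv_j,\qquad w^2=\sum_{j\ge2}v_j,\qquad Y=\sum_jy_jv_j,\qquad U=\sum_j(y_j^2v_j-2y_jn_j),
$$

$$
\gamma=Y/s^2,\qquad Q=Y^2/s^2,\qquad q=Y^2/w^2 .
$$

Differentiating $\sum n_j=N$ gives $\varepsilon\delta'=-\gamma<0$.

The variable $X=\sum(y_j-\gamma)\hat n_j$ is uncorrelated with $\hat N$ in the grand canonical ensemble, as in the fluctuation formula of [11]. Let $\kappa_i$ be the cumulants of $X$ in the ensemble considered. In both ensembles,

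$$
\varepsilon E=\lambda_1N\varepsilon+\gamma N+\kappa_1,\qquad S=\kappa_2-2\varepsilon E,\qquad \varepsilon S'=-\kappa_3+4\kappa_2-2\varepsilon E. \tag{B.1}
$$

Canonically this holds because $X$ differs from $\varepsilon\sum\lambda_j\hat n_j$ by a constant. Grand canonically it follows by differentiating along $\varepsilon\delta'=-\gamma$. The variation of $\gamma$ drops out because $\operatorname{Cov}(X,\hat N)=0$. In particular,

$$
S_{\rm g}=U-Q-2\lambda_1N\varepsilon. \tag{B.2}
$$

### B.2 Spectral sums

Frank and Larson [12, Theorem 1.1] proved, for bounded Lipschitz $\Omega\subset\mathbb R^2$, that

$$
\sum_j(\lambda-\lambda_j)_+=\frac{|\Omega|}{8\pi}\lambda^2-\frac\ell{6\pi}\lambda^{3/2}+o(\lambda^{3/2}).
$$

Integrate this against $t^2e^{-t\lambda}$ and against its $t$-derivatives. With $A=\pi/4$ and $B=b/\zeta(\frac32)$, we obtain

$$
k(t):=\sum_{j\ge2}e^{-t\mu_j}=\frac At-\frac B{\sqrt t}+R(t),\qquad |t^iR^{(i)}(t)|\le\frac{\omega(t)}{\sqrt t}\quad(0\le i\le3), \tag{B.3}
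$$

where $\omega$ is bounded and $\omega(0^+)=0$.

For regular $\Omega$ the heat trace has a complete expansion in powers of $\sqrt t$, which may be differentiated termwise. This is Jacobi's formula for rectangles and [13] for smooth boundaries. In that case $\omega(t)\le C\min(1,\sqrt t)$. Consequently

$$
\eta:=\sum_{m\ge1}m^{-3/2}\omega(m\varepsilon)
$$

tends to zero with $\varepsilon$, and is $O(\sqrt\varepsilon\ln(2/\varepsilon))$ for regular $\Omega$.

Write $g_\alpha=\sum_{m\ge1}m^{-\alpha}e^{-m\delta}$ and $L=g_1=-\ln(1-e^{-\delta})$. We apply (B.3) in the identity

$$
\sum_{j\ge2}y_j^i\sum_{m\ge1}m^le^{-m(y_j+\delta)}=\sum_{m\ge1}m^{l-i}e^{-m\delta}\,\big[(-t)^ik^{(i)}(t)\big]_{t=m\varepsilon}.
$$

The term $A/t$ cancels from $t^2k''+2tk'$. Thus, for all $\delta>0$,

$$
\begin{aligned}
&\sqrt\varepsilon\,U=\tfrac B4g_{3/2}+O(\eta),\qquad |U|\le Ce^{-\delta}\varepsilon^{-1/2},\\
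&\varepsilon^{3/2}\partial_\varepsilon U=-\tfrac B8g_{3/2}+O(\eta),\qquad |\partial_\delta U|\le C(\varepsilon\delta)^{-1/2},\\
&\varepsilon\sum y_jn_j=Ag_2-\tfrac B2g_{3/2}\sqrt\varepsilon+O(\eta\sqrt\varepsilon),\\
&F_{\rm g}+\varepsilon F_{\rm g}'=\delta N-2\lambda_1N\varepsilon+L-\big[\tfrac B2g_{3/2}+O(\eta)\big]\varepsilon^{-1/2}.
\end{aligned} \tag{B.4}
$$

For $\delta\le1$ we have $Bg_{3/2}=b+O(\sqrt\delta)$ and $Ag_2=a-A\delta(L+1)+O(\delta^2)$.

For $\varepsilon\le\delta\le1$, the same identity gives

$$
N\varepsilon=AL+O\big(\sqrt{\varepsilon/\delta}\big),\quad Y\varepsilon=AL+O\big(\sqrt{\varepsilon/\delta}\big),\quad s^2\varepsilon\delta=A+O\big(\delta+\sqrt{\varepsilon/\delta}\big). \tag{B.5}
$$

For $\delta\le\varepsilon$, splitting the sum over $m$ at $1/\varepsilon$ gives

$$
\varepsilon\sum_{j\ge2}n_j=A\ln(1/\varepsilon)+O(1). \tag{B.6}
$$

We also need uniform orders of magnitude. Let $\rho=\max(\delta,\varepsilon)$ and $\Lambda=1+\max(0,-\ln\rho)$. Weyl's law and $\mu_2>0$ give $\mu_j\asymp j-1$. Comparing sums with integrals, we find

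$$
\sum_{j\ge2}n_j\asymp Y\asymp\sum_jy_j(1+y_j)^2v_j\asymp\frac{\Lambda e^{-\rho}}\varepsilon,\qquad w^2\asymp\frac{e^{-\rho}}{\varepsilon\min(\rho,1)}. \tag{B.7}
$$

These estimates have the following consequences.

- If $\delta\ge\varepsilon$, then $s\asymp w$, $N\asymp Y$ and $Q\asymp q\asymp\Lambda^2e^{-\delta}\min(\delta,1)/\varepsilon$.
- If $\delta\le\varepsilon$, then $Q\le q\asymp\Lambda^2$.
- In all cases $\gamma\le C\Lambda\min(\delta,1)$. Hence $\gamma\le C$ and $\gamma(1+n_1)\le C\Lambda$.

### B.3 Comparison of the ensembles

**Lemma.** *Uniformly in $N\ge1$ and $0<\varepsilon\le1$,*

$$
\begin{gathered}
|F_{\rm c}-F_{\rm g}|\le C\ln(2N),\qquad \varepsilon|E_{\rm c}-E_{\rm g}|\le C\Lambda,\qquad |N_{0,\rm c}-n_1|\le C\min(v_1/w,\,w),\\
|S_{\rm c}-S_{\rm g}|\le C(\Lambda\sqrt q+\Lambda^2),\qquad \varepsilon|S_{\rm c}'-S_{\rm g}'|\le C(\Lambda^2\sqrt q+\Lambda^3).
\end{gathered}
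$$

*Proof.* **The probability of the constraint.** The law of $\hat N$ is a convolution of geometric laws, so it is log-concave. Its mean is the integer $N$. Jensen's inequality and the Gaussian upper bound on entropy give the standard estimate (cf. [14])

$$
\ln\mathbb P(\hat N=N)\ge-\operatorname{Entropy}(\hat N)\ge-\tfrac12\ln\big[2\pi e(s^2+\tfrac1{12})\big].
$$

Since $N\le s^2\le N+N^2$, we get $\mathbb P(\hat N=N)\ge c/s$. The first claim follows from $F_{\rm c}-F_{\rm g}=\ln\mathbb P(\hat N=N)$.

**The characteristic function.** For $|\theta|\le\pi$, put $u=e^{i\theta}-1$ and $\varphi=\mathbb Ee^{i\theta\hat N}=\prod_j(1-n_ju)^{-1}$. Then $|1-n_ju|^2=1+v_j|u|^2$.

Fix an integer $l$ and divide the indices $j\ge2$ into residue classes modulo $l$. The $v_j$ are nonincreasing and $v_2\le C_lv_{l+1}$. Each class therefore carries total variance at least $c_lw^2$. Add $j=1$ to one class, and use $\prod(1+v_j|u|^2)\ge1+|u|^2\sum v_j$ within each class. This gives

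$$
|\varphi|\le C_l\,(1+s|u|)^{-1}(1+w|u|)^{1-l}.
$$

Define

$$
\langle G\rangle=\frac1{2\pi\,\mathbb P(\hat N=N)}\int_{-\pi}^\pi G(\theta)\,\varphi\,e^{-iN\theta}\,d\theta .
$$

For an integer $i\ge1$, the choice $l=i+2$ shows that

$$
|G|\le(w|u|)^i\quad\Longrightarrow\quad|\langle G\rangle|\le C_i. \tag{B.8}
$$

This remains valid when $s\gg w$, that is, in the condensed regime.

**The cumulants.** Inserting $e^{i\theta\hat N}$ in the grand canonical weight replaces $n_j$ by $n_j(\theta)=n_j(1+u)/(1-n_ju)$. We have

$$
|n_j(\theta)|\le n_j,\qquad n_j(\theta)-n_j=\frac{v_ju}{1-n_ju}.
$$

Let $\Delta_i(\theta)$ be the resulting change in the $i$th cumulant of $X$. Fourier inversion gives, as a series in $\tau$,

$$
\frac{\mathbb E[e^{\tau X}\mid\hat N=N]}{\mathbb Ee^{\tau X}}=\Big\langle\exp\sum_{i\ge1}\frac{\tau^i\Delta_i}{i!}\Big\rangle. \tag{B.9}
$$

Now $\sum(y_j-\gamma)v_j=0$ and $\sum|y_j-\gamma|v_j\le2Y$. Therefore

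$$
\Delta_1=u\sum_j\frac{(y_j-\gamma)v_j}{1-n_ju}=u^2\sum_j\frac{(y_j-\gamma)v_jn_j}{1-n_ju},\qquad|\Delta_1|\le2Y|u|\min(1,n_1|u|).
$$

If $\delta\le\varepsilon$, then $Y\le C\Lambda w$. If $\delta\ge\varepsilon$, then $n_1Y\le C\Lambda w^2$. In either case,

$$
|\Delta_1|\le C\Lambda\,w|u|\,(1+w|u|).
$$

For $i=2,3$, use $y_j(1+n_j)\le1+y_j$, the bound $\gamma(1+n_1)\le C\Lambda$, and (B.7):

$$
|\Delta_i|\le C|u|\sum_j(y_j^i+\gamma^i)(1+n_j)^{i-1}v_j\le C\Lambda^{i-1}Y|u|=C\Lambda^{i-1}\sqrt q\;w|u|.
$$

Expand the logarithm of (B.9) to third order and apply (B.8). The differences between the canonical and grand canonical values of $\kappa_1,\kappa_2,\kappa_3$ are, respectively,

$$
O(\Lambda),\qquad O(\Lambda\sqrt q+\Lambda^2),\qquad O(\Lambda^2\sqrt q+\Lambda^3).
$$

The claims about $E$, $S$ and $S'$ follow from (B.1). Finally,

$$
N_{0,\rm c}-n_1=\langle n_1(\theta)-n_1\rangle=-\Big\langle\sum_{j\ge2}(n_j(\theta)-n_j)\Big\rangle .
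$$

The two integrands are bounded by $v_1|u|$ and $w^2|u|$, so (B.8) gives the remaining claim. ∎

Since $n_1\le N$, both $L$ and $\Lambda$ are $O(\ln 2N)$. Combining the Lemma with (B.4), we obtain in either ensemble, for $\delta\le1$,

$$
p=a-A\delta(L+1)+\lambda_1N\varepsilon^2-\tfrac b2\sqrt\varepsilon\,\big[1+O(\eta+\sqrt\delta)\big]+O(\delta^2+\varepsilon\Lambda), \tag{B.10}
$$

$$
F+\varepsilon F'=\delta N-2\lambda_1N\varepsilon-\tfrac b2\varepsilon^{-1/2}\big[1+O(\eta+\sqrt\delta)\big]+O(\ln2N). \tag{B.11}
$$

## Appendix C. Proofs of Theorems 2 and 3

### C.1 Locating the zeros of $S$

Fix $\varepsilon_1>0$ and let $\varepsilon\ge\varepsilon_1$. In either ensemble, $\varepsilon^2F''$ is bounded uniformly in $\varepsilon$ and in large $N$. Grand canonically it is at most $\sum_{j\ge2}y_j^2v_j$ evaluated at $\delta=0$. Canonically, the excited occupations are the variables with $\delta=0$, conditioned on their sum being at most $N$. That event has probability at least $\frac12$ for large $N$, so conditioning at most doubles the bound. Hence

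$$
S\le C(\varepsilon_1)-2\lambda_1N\varepsilon_1<0\quad\text{for large }N .
$$

It remains to consider sequences with $N\to\infty$ and $\varepsilon\to0$.

If $\delta$ stays bounded away from zero, then $Q\asymp q\asymp N$, $U=O(N\sqrt\varepsilon)$ and $S_{\rm c}-S_{\rm g}=O(\sqrt N)$. So again $S<0$.

If $\delta\to0$, then $\Lambda\sqrt q+\Lambda^2=o(Q+\varepsilon^{-1/2})$. By (B.2), (B.4) and the Lemma,

$$
\sqrt\varepsilon\,S=\frac b4-[1+o(1)]\sqrt\varepsilon\,Q-2\lambda_1N\varepsilon^{3/2}+o(1). \tag{C.1}
$$

As $\varepsilon$ increases, $\delta$ decreases from $+\infty$. There is thus a unique $\varepsilon_0$ at which $\delta=\varepsilon$. At that point $Q=O(\Lambda^2)$ and $N\varepsilon\asymp\Lambda$, so $S(\varepsilon_0)>0$. Hence $S$ has a zero on each side of $\varepsilon_0$. By (C.1), every zero is of one of two types.

- **Type I** ($\varepsilon<\varepsilon_0$). Here $N\varepsilon\asymp\Lambda$, so $\sqrt\varepsilon\,Q\to b/4$. Consequently $\delta\asymp\sqrt\varepsilon/\Lambda^2$ and $\Lambda\asymp\ln N$.
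- **Type II** ($\varepsilon>\varepsilon_0$). Here $Q=O(\Lambda^2)$, so $\lambda_1N\varepsilon^{3/2}\to b/8$.

### C.2 Uniqueness

At fixed $N$, we have $\varepsilon v_j'=-(y_j-\gamma)z_j$. Therefore

$$
\varepsilon Q'=2Q-2\gamma\sum y_j^2z_j+3\gamma^2\sum y_jz_j-\gamma^3\sum z_j .
$$

Since $y_jz_j\le(2+y_j)v_j$, (B.7) shows that the second and third terms are $O(Q)$.

At a zero of either type, $\gamma|\partial_\delta U|\le C\Lambda\sqrt{\delta/\varepsilon}=o(\varepsilon^{-1/2})$. The error in $\varepsilon S'$ given by the Lemma is also $o(\varepsilon^{-1/2})$. Differentiating (B.2) thus gives, in both ensembles,

$$
\varepsilon S'=-\Big[\frac b8+o(1)\Big]\varepsilon^{-1/2}-2\lambda_1N\varepsilon+Q\Big[\frac{\gamma\sum z_j}{s^2}+O(1)\Big]. \tag{C.2}
$$

At a zero of type I, $\gamma\asymp\Lambda\delta$ and $s^2\asymp1/(\varepsilon\delta)$. The modes with $y_j\le\delta$ alone give $\sum z_j\ge c/(\varepsilon\delta^2)$. The last bracket in (C.2) is then at least $c\Lambda$, which tends to infinity, and $Q\asymp\varepsilon^{-1/2}$. So $S'>0$.

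At a zero of type II, the last bracket is $O(\Lambda)$, because $z_j\le(1+2n_1)v_j$. So $\varepsilon^{3/2}S'\to-3b/8<0$.

Two consecutive zeros cannot have nonzero derivatives of the same sign. Hence there is exactly one zero on each side of $\varepsilon_0$, and both are simple.

### C.3 Asymptotics of the spinodals

At $\varepsilon_*$, the quantities $\eta$, $\sqrt\delta$, $\sqrt{\varepsilon/\delta}$, $N\varepsilon^{3/2}$ and $\sqrt\varepsilon(\Lambda\sqrt q+\Lambda^2)$ are all $O(r)$. By (B.5), the condition $S=0$ becomes

$$
A\delta L^2=\tfrac b4\sqrt\varepsilon\,[1+O(r)],\qquad N\varepsilon=AL+O(r).
$$

Since $\delta=e^{-L}[1+O(\delta)]$, eliminating $\varepsilon$ gives

$$
L^{3/2}e^{-L}=\frac b{2\sqrt{\pi N}}\,[1+O(r)].
$$

Hence $L=L_*+O(r)$. Equation (B.10) now yields

$$
a-p=\frac b2\sqrt\varepsilon\,\Big[1+\frac{L+1}{2L^2}+O(r)\Big].
$$

Also $n_1=e^L-1$, and the Lemma bounds the relative canonical correction to $N_0$ by $C\sqrt{\varepsilon/\delta}$. With (3), this proves (7).

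At $\varepsilon_{**}$, the same estimates give $\lambda_1N\varepsilon^{3/2}=\frac b8[1+O(r)]$. Then (B.10) gives $a-p=\frac{3b}8\sqrt\varepsilon\,[1+O(r)]$. The condensate fraction follows from (B.6) and the Lemma, since $w\asymp1/\varepsilon$. This proves (8) and completes the proof of Theorem 2. ∎

### C.4 Coexistence

For $p(\varepsilon_{**})<p_0<p(\varepsilon_*)$, the equation $p=p_0$ has three roots,

$$
\varepsilon_{\rm gas}<\varepsilon_*<\varepsilon_{\rm mid}<\varepsilon_{**}<\varepsilon_{\rm cond}.
$$

The outer roots are maxima of $\Psi$, and the middle root is a minimum. For other values of $p_0$ there is only one maximum.

The difference $\Psi_{\rm gas}-\Psi_{\rm cond}$ has $p_0$-derivative $\nu_{\rm cond}-\nu_{\rm gas}<0$. It has opposite signs at the two ends of the interval, where one of the maxima merges with the minimum. So it vanishes exactly once.

Take this value of $p_0$. By Theorem 2, $0<a-p_0=O(N^{-1/3})$. At each root $\Psi=F+\varepsilon F'$, which is given by (B.11).

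*Condensed root.* The bound $p\ge\lambda_1N\varepsilon^2$ gives $\varepsilon\to0$. Since $\delta<\varepsilon$ and $p<a$, (B.10) then gives $\varepsilon\asymp N^{-2/3}$. By (B.6), $\delta N=O(\ln N)$. Hence $\Psi_{\rm cond}=O(N^{1/3})$.

*Gas root.* By (B.4) and the Lemma, $p=Ag_2+o(1)$, so $p_0\to a$ forces $\delta\to0$. Since $\varepsilon<\varepsilon_*$, we have $\sqrt{\varepsilon/\delta}=O(r)$ and $N\varepsilon=AL+O(r)$. The equality $\Psi_{\rm gas}=\Psi_{\rm cond}$ becomes

$$
\delta N=\tfrac b2\varepsilon^{-1/2}\big[1+O(\eta+\sqrt\delta+N^{1/3}\sqrt\varepsilon)\big].
$$

It follows that $\delta\asymp(NL)^{-1/2}$ and $L\asymp\ln N$, so the error is $O(\tilde r)$. Eliminating $\varepsilon$ gives $L=L_\circ+O(\tilde r)$.

Moreover $A\delta L=\frac b2\sqrt\varepsilon\,[1+O(\tilde r)]$. By (B.10),

$$
a-p_0=b\sqrt{\varepsilon_{\rm gas}}\,\Big[1+\frac1{2L_\circ}+O(\tilde r)\Big].
$$

This proves (9) and the first part of (10).

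In particular $a-p_0=o(N^{-1/3})$. At the condensed root, (B.10) therefore gives $\lambda_1N\varepsilon^{3/2}\to b/2$. This is the second part of (10).

*Middle root.* Here $\delta$ is smaller than at $\varepsilon_*$. Hence $\delta(L+1)=o(\sqrt{\varepsilon_*})$ and $\delta N=o(\varepsilon_*^{-1/2})$. Also $\lambda_1N\varepsilon^2\le[\frac b8+o(1)]\sqrt\varepsilon$, because $\varepsilon<\varepsilon_{**}$.

Equation (B.10) first gives $\sqrt\varepsilon\asymp a-p_0$. The term $\lambda_1N\varepsilon^2$ is then negligible, and we get $\sqrt{\varepsilon_{\rm mid}}=[2+o(1)]\sqrt{\varepsilon_{\rm gas}}$. By (B.11),

$$
\Psi_{\rm mid}=-\Big[\frac b4+o(1)\Big]\varepsilon_{\rm gas}^{-1/2}.
$$

The two maxima are $O(N^{1/3})$, and $\varepsilon_{\rm gas}\sim\pi\ln N/(8N)$. This gives (11) and proves Theorem 3. ∎
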